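# Dual 2-complexes and commutators of 2-handles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quinn showed that chain complexes govern the splittings of a smooth 4-manifold $N$ into two handlebodies with handles of index $\le 2$. His realization theorem says which chain complexes occur for one side. His deformation theorem says that the spine of that side can be changed to any 2-complex with the same chains, while the other spine changes only by 2-deformation. We give a short proof of both, including the relative versions and their refinements. Capped surfaces are not needed: the cellular 2-chains are the abelianization of $\pi_2(N^2,N^1)$, and a commutator in this group is realized by two spare handles and a pair of slides.

## 1. Results

A *2-handlebody* is a smooth 4-manifold built from handles of index at most 2. Shrinking the handles to their cores gives a 2-complex, its *spine*. A *Heegaard decomposition* $N=M\cup W$ presents a closed 4-manifold as two 2-handlebodies with a common boundary.

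Our purpose is to simplify the proofs of the two main theorems of Quinn [Q1], stated below as 1.1 and 1.2. The second is the harder one. Quinn joins the attaching circles of 2-cells and 2-handles by surfaces, caps the surfaces, splits the caps, subdivides handles to separate them, embeds the result, and does surgery on it. The generalization in [Q2] also goes through capped surfaces. We work instead in the group $\pi_2(N^2,N^1)$, where $N^k$ is the union of the handles of index $\le k$. Two disks with the same chain differ in this group by commutators, and we remove these one at a time. The group also records how the disks lie in $N$. This gives the refinement of the deformation theorem, whose verification is omitted in the preprint of [Q1].

The handle moves are not new. The double slide is Quinn's move. Combining it with spare handles to change relators by commutators comes from work of Freedman and Stong on corks in simply connected manifolds [S, CFHS]. The closest precedent is Kirby's account [K, §§6–8]; see also [MS]. The facts about $\pi_2(N^2,N^1)$ are Whitehead's [Wh]. Alignment of 1-skeleta goes back to Wall [W1], and our proof of 1.1 follows Quinn's outline. The contribution here is the reduction of the deformation theorem, for every fundamental group and with its refinement, to a single commutator.

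Section 2 collects the standard facts we use, and §3 states the relative theorems. We align 1-skeleta in §4 and prove the realization theorem in §5. The commutator move is in §6, and §7 deduces the deformation theorem.

Throughout, $N$ is smooth and connected, $\pi=\pi_1N$ and $\Lambda=\mathbb Z\pi$. Chain complexes are finitely generated, free and based over $\Lambda$, and vanish in negative degrees. Given a finite complex $K$ and $f\colon K\to N$, we write $\tilde K$ for the pullback of the universal cover, $C(K)$ for its cellular chains, and $f_\#$ for the induced chain map. In the next two statements $N$ is closed.

**1.1 Theorem (Realization).** *For a chain map $\phi\colon D\to C(N)$ the following are equivalent.*

*(a) There are a Heegaard decomposition $N=M\cup W$ and a simple equivalence $D\to C(M)$ whose composite with the inclusion is chain homotopic to $\phi$.*

*(b) $D$ is homologically 2-dimensional and $\phi$ is an isomorphism on $H_0$.*

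**1.2 Theorem (Deformation).** *For a Heegaard decomposition $N=M\cup W$ and a map $f\colon K\to N$ of a finite 2-complex, the following are equivalent.*

*(a) Some ambient 2-deformation of $W$ gives a decomposition $M'\cup W'$ with a 2-deformation from $K$ to the spine of $M'$, whose composite with the inclusion is homotopic to $f$.*

*(b) There is a simple equivalence $C(K)\to C(M)$ whose composite with the inclusion is chain homotopic to $f_\#$.*

The corollaries in [Q1], such as the description of dual spines in $S^4$, are derived there from these theorems and their relative forms. We do not repeat those derivations. The terms in the statements are as follows.

**1.3 Definition (homologically 2-dimensional).** This means $H^j(D;\Lambda)=0$ for all $j\ge3$. It is a form of Wall's condition [W2], and holds exactly when $D$ is simple equivalent to a complex concentrated in degrees $\le2$. The nontrivial direction is recalled in §5.

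**1.4 Definition (2-deformation).** A *2-deformation* is a composite of elementary expansions and collapses of dimension $\le2$ and homotopies of attaching maps of 2-cells. We use the same word for the resulting simple homotopy equivalence.

**1.5 Definition (ambient 2-deformation).** An *ambient 2-deformation of $W$* is a sequence of moves of two kinds. The first kind consists of ordinary moves of 2-handlebodies, which leave the splitting of $N$ alone. As in [Q1, §7] and [Q2, §3], these are allowed on either side.

The second kind is the *homotopically trivial move*. Let $b^*$ be a 2-handle of $W$. Let $h^*$ be a 2-handle of $M$ turned upside down, attached to $W$ away from $b^*$. Take two arcs in $\partial W$ from $b^*$ to $h^*$ that are homotopic rel ends in $W-b^*$. Slide $b^*$ over $h^*$ along both, with opposite signs. The new $W$ is the union of $W-b^*$ and the resulting handle. Its spine differs from the old one by a 2-deformation.

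## 2. Facts and cautions

From now on $N$ is compact, and $A\subset\partial N$ is a compact codimension 0 submanifold, possibly empty or disconnected. We build $N$ from a collar on $A$ by attaching handles in order of index, and we include the collar in every $N^k$.

In homotopy arguments a handlebody is replaced by its spine. We fix a cell structure on $A$. All CW complexes contain $A$ as a subcomplex, and all maps and homotopies are cellular and fixed on $A$. The union of $A$ and the cells of $K$ of dimension $\le k$ is $K^k$. A homotopy $G$ from $f$ to $f'$ induces a chain homotopy $G_\#$, with $\partial G_\#+G_\#\partial=f'_\#-f_\#$.

### 2.1 Facts

• *Arcs.* Let $X$ be the upper boundary of $N^1$ with the interiors of the attaching regions of the 2-handles removed. The manifold $N^1$ is built on its upper boundary using handles of index 3 and 4, and generic arcs in a 3-manifold miss circles and each other. So $X$ is connected, and every path in $N^1$ with distinct ends in $X$ is homotopic rel ends to an embedded arc in $X$.

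In particular, any edge path $w$ in the spine of $N^1$ is represented by such an arc. The birth of a cancelling $(1,2)$ pair along the arc gives a 1-handle $x$ with the same ends as $w$, and a 2-handle attached along $xw^{-1}$.

• *Cores.* Choose a base point in $X$ and put
$$\Pi=\pi_2(N^2,N^1).$$
A 2-handle $h$, with an oriented core and a *whisker* in $X$ joining the base point to it, has a class $[h]\in\Pi$. Making a disk transverse to the cocores shows that the translates $g\cdot[h]$, $g\in\pi_1N^1$, generate $\Pi$. As in any relative $\pi_2$ [H, Lemma 4.39],
$$(\partial\zeta)\cdot\xi=\zeta\xi\zeta^{-1}\qquad(\xi,\zeta\in\Pi).\tag{1}$$
Hence the abelianization of $\Pi$ is a module over $\pi_1N^1/\partial\Pi=\pi$, generated by the classes $[h]$. The Hurewicz map takes these generators to a basis of the free module $C_2(N,A)=H_2(\tilde N^2,\tilde N^1)$. Therefore
$$C_2(N,A)=\Pi/[\Pi,\Pi].\tag{2}$$

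• *Slides.* Sliding a 2-handle $h$ over another, $b$, along an arc in $X$ replaces the core of $h$ by its band sum with a parallel of the core of $b$. So $[h]$ becomes $[h](g\cdot[b])^{\pm1}$, where $g$ is the loop formed by the arc and the whiskers. Every $g$ and both signs occur, and the other handles keep their classes.

In the level where $b$ has been attached and $h$ has not, the slide is a crossing change along the arc between the attaching circle of $h$ and the belt circle of $b$. Turning handles upside down exchanges attaching and belt circles. So the same move is a slide of the dual $b^*$ over the dual $h^*$ along the same arc; compare [K, §6]. Crossing changes along disjoint arcs take place in disjoint balls and can be made together.

• *Paths and disks.* In a connected complex, a 1-chain with boundary $q-p$ is the chain of an edge path from $p$ to $q$. In a simply connected complex, an edge loop with chain $\partial c$ bounds a cellular disk with chain $c$. To see this, start with any path or disk. The error is a cycle, which is represented by a loop or sphere by the Hurewicz theorem for the 1- or 2-skeleton.

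• *Moves on complexes.* Contracting an edge with distinct ends, not both in $A$, is a 2-deformation. So is sliding one 2-cell over another along a path in $K^1$ [HM]. If $\tilde K$ is connected, such slides realize every change of basis $e\mapsto e\pm ge'$ in $C_2(K,A)$, where $e\ne e'$ and $g\in\pi$. By the definition of the Whitehead group [C], a simple isomorphism is, after stabilization, a product of these changes and of multiplications of basis elements by $\pm g$.

### 2.2 Cautions

• *Moves in $M$.* The only ordinary moves we make in $M$ are births of $(1,2)$ pairs. They cannot be avoided. If $M$ is a single 0-handle in $S^4$ there is nothing to slide over, yet 1.2 applies to every acyclic $K$.

• *Attaching words.* The spine depends only on the words $\partial[h]\in\pi_1N^1$. We keep the classes $[h]$ themselves because they also control the map of the spine into $N$.

## 3. Relative versions

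Let $V$ be the closure of $\partial N-A$. In a Heegaard decomposition $(M,A)\cup(W,V)$ of $N$, the two sides are built from collars on $A$ and $V$ using handles of index $\le2$.

Turn the handles of $W$ upside down and use general position. This gives a handle decomposition of $(N,A)$ in which $M$ is $N^1$ together with some of the 2-handles. Conversely, any choice of 2-handles in a handle decomposition gives a Heegaard decomposition. We regard $C(M,A)$ as a subcomplex of $C(N,A)$. The two agree in degrees 0 and 1.

**3.1 Theorem (Relative realization).** *Let $D$ be homologically 2-dimensional, and let $\phi\colon D\to C(N,A)$ be bijective on $H_0$ and onto on $H_1$. Then $N$ has a Heegaard decomposition $(M,A)\cup(W,V)$ with a simple equivalence $D\to C(M,A)$.*

**Refinement.** *As a map to $C(N,A)$, this equivalence is chain homotopic to $\phi$.*

An ambient 2-deformation of $W$, with result $M'\cup W'$, comes with a simple equivalence
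$$\theta\colon C(M',A)\to C(M,A)$$
compatible with the inclusions. For an ordinary handle move it is induced by the identity of $M$. A homotopically trivial move, seen from $M$, replaces a handle $h$ by one with chain $h+gb-gb=h$. It therefore leaves the subcomplex $C(M,A)$ unchanged, and $\theta$ is the identity. This is the map dual to the 2-deformation of $W$, which is also the identity on chains.

**3.2 Theorem (Relative deformation).** *Let $(M,A)\cup(W,V)$ be a Heegaard decomposition of $N$, and $f\colon(K,A)\to(N,A)$ a map of a finite relative 2-complex. Let $\phi\colon C(K,A)\to C(M,A)$ be a simple equivalence, and $H$ a chain homotopy in $C(N,A)$ from $f_\#$ to $\phi$. Then some ambient 2-deformation of $W$ gives a decomposition $(M',A)\cup(W',V)$ with a 2-deformation $d$, rel $A$, from $K$ to the spine of $M'$.*

**Refinement.** *The inclusion $i'\colon M'\to N$ can be arranged to induce $\theta$, and there are*

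1. *a homotopy $G$ from $f$ to $i'd$, and*
2. *a chain homotopy $J$ in $C(M,A)$ from $\phi$ to $\theta d_\#$, such that*
3. *$G_\#-J=H$.*

Quinn asks for the last equation only up to a higher homotopy. Our chains are computed after the births of $(1,2)$ pairs in $M$. Collapsing these pairs is a retraction onto the original $C(N,A)$ that respects $C(M,A)$, so the same equations hold in the original complexes.

Taking $A=V=\emptyset$ gives (b)$\Rightarrow$(a) in 1.2, and also in 1.1 because $H_1\tilde N=0$. The converse in 1.1 holds because $C(M)$ is 2-dimensional and agrees with $C(N)$ in degrees $\le1$. For the converse in 1.2, use $\theta d_\#$.

## 4. 1-skeleton alignment

Two complexes acquire the same 1-skeleton when each is given the edges of the other. We need this once algebraically and once geometrically.

Both versions use the following remark. Suppose a chain map $\phi\colon D\to C$ is bijective on $H_0$, onto on $H_1$, and the identity in degrees below $k$, where $k=0$ or $1$. Then every $y\in C_k$ can be written
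$$y=\phi z+\partial c,\qquad z\in D_k,\quad c\in C_{k+1},\quad \partial z=\partial y.\tag{3}$$
For $k=0$ this is surjectivity on $H_0$. For $k=1$, injectivity on $H_0$ gives $z_0\in D_1$ with $\partial z_0=\partial y$, and we apply surjectivity on $H_1$ to the cycle $y-\phi z_0$.

**4.1 Lemma (Algebraic alignment).** *Let $\phi\colon D\to C=C(N,A)$ be as in 3.1, with $D$ concentrated in degrees $\le2$. After replacing $D$ by a simple equivalent complex in the same degrees, introducing $(1,2)$ pairs in $N$, and changing $\phi$ by a chain homotopy, $\phi$ is the identity in degrees 0 and 1.*

*Proof.* To *expand along* $(z,c)\in D_k\oplus C_{k+1}$ is to adjoin to $D$ generators $y,y'$ of degrees $k,k+1$, with
$$\partial y=\partial z,\qquad\partial y'=y-z,\qquad\phi y=\phi z+\partial c,\qquad\phi y'=c.$$
The inclusion of the old complex in the new one is a simple equivalence.

We treat $k=0$ and then $k=1$. For each basis element $y$ of $C_k$, expand along a pair $(z,c)$ given by (3). Now $C_k$ is a based summand of $D_k$ on which $\phi$ is the identity. Replace each remaining basis element $x$ of $D_k$ by $x-\phi x$. These elements then satisfy $\phi x=0$, and hence $\partial x=0$. They are dealt with as follows.

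If $k=0$, injectivity on $H_0$ gives $x=\partial z$. The chain $\phi z$ is a cycle, so after changing $z$ by a cycle we have $\phi z+\partial c=0$ for some $c$. Expanding along $(z,c)$ gives a generator $y$ with $\partial y=x$ and $\phi y=0$. Divide $D$ by the subcomplex spanned by $x$ and $y$. Once every $x$ is removed, $\phi$ is the identity in degree 0.

If $k=1$, introduce in $N$ a cancelling pair $x,e_x$ with $\partial x=0$ and $\partial e_x=x$. Change $\phi$ by the chain homotopy that sends each $x$ to $e_x$ and all other basis elements to zero. Then $\phi x=x$. ∎

Now fix a Heegaard decomposition. Call a map $f\colon(K,A)\to(N,A)$ *adapted* if $f_\#$ takes values in $C(M,A)$ and is a simple equivalence to it. Call a homotopy $G$ *adapted* if $G_\#$ takes values in $C(M,A)$. By a *modification* of an adapted map we mean a sequence of the following operations, all of which keep it adapted:

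- the birth of a $(1,2)$ pair in $M$;
- an adapted homotopy;
- a 2-deformation $d\colon K\to K'$, with $f$ replaced by an adapted map $f'$ such that there is an adapted homotopy from $f$ to $f'd$.

Any 2-deformation can be used here. Take $f'=fd'$, where $d'$ is a homotopy inverse of $d$, and compose $f$ with a homotopy from the identity to $d'd$. For an expansion we may instead take any extension of $f$ whose chains lie in $C(M,A)$.

**4.2 Lemma (Geometric alignment).** *An adapted map of a relative 2-complex can be modified so that $K^1=N^1$ and $f$ is the identity there.*

*Proof.* Since $f$ is the identity on $A$, it also sends the absolute chains $C(K)$ into $C(M)$. By the five lemma this is a homology isomorphism. In particular $\tilde K$ is connected.

*Vertices.* For each 0-handle $p$ of $N$, add a vertex $p$ to $K$ and join it by an edge to an old vertex $q$. Map this edge to a path in $N^1$ from $p$ to $f(q)$. Since $K$ is connected, we can then contract edges until no old vertices remain outside $A$. Use a homotopy inverse that fixes $A$ and the new vertices. Now $K^0=N^0$, and $f$ is the identity there.

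*Edges of $N$.* Let $y$ be a 1-handle of $N$, lifted to $\tilde N$. Apply (3) to $C(K)\to C(M)$ to get $y=f_\#z+\partial c$ with $c\in C_2(M)$. By 2.1 we may take $z$ to be a path in $\tilde K$ with the same ends as $y$, and the loop $y\,f(z)^{-1}$ then bounds a disk in $\tilde N$ with chain $c$. Expand $K$ by an edge $y$ and a 2-cell attached along $yz^{-1}$. Extend $f$ by the identity on the edge and by the disk on the 2-cell. After doing this for every $y$, we have $N^1\subset K^1$, and $f$ is the identity on $N^1$.

*Edges of $K$.* Let $x$ be an edge of $K$ outside $N^1$. Introduce in $M$ a 1-handle $x$ and a cancelling 2-handle attached along $x\,f(x)^{-1}$. Push $f|x$ across this 2-handle onto the new 1-handle, and extend the homotopy over $K$ within $N^2$. The homotopy is adapted because the 2-handle belongs to $M$. ∎

## 5. Proof of the realization theorem

In this section and the next we alter the handle decomposition of the pair $(N^2,N^1)$, allowing 3-handles in it. The symbols $N^2$, $N^1$ and $\Pi$ keep their meanings during these alterations, so every new 2-handle has a class in $\Pi$.

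**5.1 Lemma (Spare handles).** *For any $\xi\in\Pi$, a birth of a $(2,3)$ pair followed by slides of the new 2-handle produces a 2-handle of class $\xi$. The other 2-handles keep their classes. If $N=M\cup W$ and the pair is assigned to $W$, these are ordinary handle moves in $W$.*

*Proof.* The new 2-handle starts with the trivial class. Write $\xi$ as a product of elements $(g\cdot[b])^{\pm1}$, where $b$ runs over the old 2-handles, and make the corresponding slides.

Upside down, the birth is that of a $(1,2)$ pair in $W$, and a slide over a 2-handle of $W$ is a slide within $W$. A slide over a 2-handle of $M$ is an isotopy of the attaching circle in $\partial M$, which changes neither handlebody. ∎

*Proof of 3.1 and its refinement.* First we recall Wall's reduction to degrees $\le2$. If $D$ has top degree $m\ge3$, then $H^m(D;\Lambda)=0$ gives a left inverse $\sigma$ of $\partial\colon D_m\to D_{m-1}$. Add the complex $1\colon D_m\to D_m$ in degrees $m-1,m-2$. Apply to $D_{m-1}\oplus D_m$ the elementary automorphism $(u,v)\mapsto(u,v+\sigma u)$, followed by $(u,v)\mapsto(u-\partial v,v)$. The top differential becomes the inclusion of the second summand, and we cancel it. This lowers the top degree. Repeat until it is at most 2.

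By 4.1 we may now assume that $\phi$ is the identity in degrees 0 and 1. For each basis element $e$ of $D_2$, use (2) and 5.1 to make a spare handle $h_e$ whose core has chain $\phi e$. Let $M$ be the union of $N^1$ and these handles. All other handles have index $\ge2$, so this defines a Heegaard decomposition. Since $\partial h_e=\partial\phi e=\partial e$, the assignment $e\mapsto h_e$ gives a based isomorphism $D\to C(M,A)$. Its composite with the inclusion is $\phi$. ∎

## 6. Commutators

The next proposition contains all the 4-dimensional work in the deformation theorem.

**6.1 Proposition.** *Let $h_1,\dots,h_n$ be the 2-handles of $M$, and suppose $\delta_j\in\Pi$ has the same image as $[h_j]$ in $C_2(N,A)$. Then an ambient 2-deformation of $W$, taking place in $N^2$ and fixing $N^1$, changes $M$ to $M'=N^1\cup h_1'\cup\dots\cup h_n'$ with $[h_j']=\delta_j$ for all $j$.*

*Proof.* By (2), each $[h_j]^{-1}\delta_j$ is a product of commutators $\xi\zeta\xi^{-1}\zeta^{-1}$. For every commutator that occurs, use 5.1 to give $W$ two spare handles $b,b'$ with $[b]=\xi$ and $[b']=\zeta$. It now suffices to multiply the class of a given handle $h$ of $M$ on the right by one such commutator, without changing the other classes.

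Let $\lambda$ be the based loop in $X$ that follows the whisker of $b'$, runs around the boundary of a parallel of its core, and returns. In $N^1$ this loop represents $\partial\zeta$. In $W-b$ it is nullhomotopic, because it bounds the parallel core.

Let $u$ and $v$ be the whiskers of $h$ and $b$. Perturb $u^{-1}v$ and $u^{-1}\lambda v$ to disjoint embedded arcs in $X$. Slide $h$ over $b$ along the first arc, and with the opposite sign along the second. By (1), the class of $h$ becomes
$$[h]\,\xi\,\bigl((\partial\zeta)\cdot\xi\bigr)^{-1}=[h]\,\xi\zeta\xi^{-1}\zeta^{-1}.$$

Seen from $W$, we have slid $b^*$ over $h^*$ along the same two arcs. They are homotopic rel ends in $W-b^*$, since $\lambda$ is nullhomotopic there. The two slides make inverse changes of basis in the 2-chains, so their duals do too, and the signs are again opposite. This is a homotopically trivial move. ∎

## 7. Proof of the deformation theorem

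We start from the data $f,\phi,H$ of 3.2.

*Step 1: make $f$ adapted.* Let $e$ be a $k$-cell of $K$ outside $A$, with $k=1$ or $2$. Since $\tilde N^1$ is connected, we can drag a small piece of $f|e$ along a path to any $(k+1)$-cell of $\tilde N$ and push it across that cell with either sign. Extend this to a homotopy of $K$ that fixes the rest of $K^k$; when $k=1$, keep the 2-cells within $N^2$. The induced chain homotopy sends $e$ to the chosen signed cell and all other basis elements to zero.

A sequence of such pushes gives a homotopy $G^0$, starting at $f$, with $G^0_\#=H$ in degrees 1 and 2 and $G^0_\#=0$ in degree 0. Because $C_1(N,A)=C_1(M,A)$, the difference $S=G^0_\#-H$ takes values in $C(M,A)$. The map at the end of $G^0$ induces $\phi+\partial S+S\partial$, so it is adapted. We call it $f$ again.

*Step 2: match cells with handles.* By 4.2 we may assume that $K^1=N^1$ and that $f$ is the identity there. Dividing by the common subcomplex $C(N^1,A)$ gives a simple equivalence of complexes concentrated in degree 2. Thus
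$$f_\#\colon C_2(K,A)\to C_2(M,A)$$
is a simple isomorphism.

We can stabilize it by introducing a $(1,2)$ pair in $M$, making the same expansion of $K$, and extending $f$ by the identity. By 2.1, after enough stabilizations it is made basis-preserving by sliding the 2-cells of $K$ and changing their lifts and orientations. These modifications fix $K^1$. We now have
$$K=N^1\cup e_1\cup\dots\cup e_n,\qquad M=N^1\cup h_1\cup\dots\cup h_n,\qquad f_\#e_j=h_j.$$

*Step 3: move the handles.* Give $e_j$ a whisker corresponding to its chosen lift, and let $\delta_j\in\Pi$ be the class of $f|e_j$. Apply 6.1. Then $f|e_j$ is homotopic to the core of $h_j'$ through maps $(D^2,S^1)\to(N^2,N^1)$.

On $S^1$ these are homotopies of attaching maps in $N^1$. They define a 2-deformation from $K$ to the spine of $M'$, taking $e_j$ to the core of $h_j'$ together with the track of the boundary homotopy. On $D^2$ they give a homotopy from $f$ to the composite $K\to M'\subset N$. This homotopy fixes $N^1$ and stays in $N^2$, so its chain homotopy is zero. Let $d$ be the composite of all the 2-deformations of $K$ that we have made. This proves the theorem.

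*The refinement.* The inclusion $i'$ is the identity on $N^1$ and sends $h_j'$ to the chain $h_j$, so it induces $\theta$. Concatenating all the homotopies gives a homotopy $G$ from the original $f$ to $i'd$. Those after $G^0$ are adapted, so $J=G_\#-H$ takes values in $C(M,A)$. Finally,
$$\partial J+J\partial=(\theta d_\#-f_\#)-(\phi-f_\#)=\theta d_\#-\phi .$$
So $G$ and $J$ satisfy all three assertions. ∎

## References

[C] M. M. Cohen, *A course in simple-homotopy theory*, Graduate Texts in Mathematics 10, Springer, 1973.

[CFHS] C. L. Curtis, M. H. Freedman, W. C. Hsiang and R. Stong, *A decomposition theorem for h-cobordant smooth simply-connected compact 4-manifolds*, Invent. Math. 123 (1996), 343–348.

[H] A. Hatcher, *Algebraic topology*, Cambridge University Press, 2002.

[HM] C. Hog-Angeloni and W. Metzler, *Geometric aspects of two-dimensional complexes*, in Two-dimensional homotopy and combinatorial group theory, LMS Lecture Note Series 197, Cambridge University Press, 1993.

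[K] R. Kirby, *Akbulut's corks and h-cobordisms of smooth, simply connected 4-manifolds*, Turkish J. Math. 20 (1996), 85–93; arXiv:math/9712231.

[MS] P. Melvin and H. Schwartz, *Higher order corks*, Invent. Math. 224 (2021), 291–313; arXiv:1902.02840.

[Q1] F. Quinn, *Dual 2-complexes in 4-manifolds*, arXiv:math/0009234; published as *Dual decompositions of 4-manifolds*, Trans. Amer. Math. Soc. 354 (2002), 1373–1392. Section numbers refer to the preprint.

[Q2] F. Quinn, *Dual decompositions of 4-manifolds II: linear invariants*, Trans. Amer. Math. Soc. 358 (2006), 2161–2181; arXiv:math/0109148.

[S] R. Stong, *A structure theorem and a splitting theorem for simply-connected smooth 4-manifolds*, Math. Res. Lett. 2 (1995), 497–503.

[W1] C. T. C. Wall, *Formal deformations*, Proc. London Math. Soc. (3) 16 (1966), 342–352.

[W2] C. T. C. Wall, *Finiteness conditions for CW complexes II*, Proc. Roy. Soc. London Ser. A 295 (1966), 129–139.

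[Wh] J. H. C. Whitehead, *Combinatorial homotopy II*, Bull. Amer. Math. Soc. 55 (1949), 453–496.
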